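\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rz}{\mathbb R^n\setminus\{0\}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\irn}{\int_{\mathbb R^n}}
\newcommand{\SN}{S^{\rm Nav}_{p,q}(\Omega;\alpha)}

\begin{document}

\title[Rellich-Sobolev constants and extremals]{Rellich-Sobolev constants and extremals\\ via the Newtonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Musina's theorem that extremals of weighted Rellich-Sobolev inequalities do not change sign. It rests on H\"older's inequality and the classical maximum principle. We also give short proofs of her two theorems on Navier boundary conditions, in their full range of parameters.
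\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a dimension $n\ge3$, exponents $1<p\le q<\infty$ and a number $\alpha\in\R$. We study the quotient
$$
R_\Omega(u)=\frac{\displaystyle\int_\Omega|x|^\alpha|\Delta u|^p\,dx}
{\Big(\displaystyle\int_\Omega|x|^{-\beta}|u|^q\,dx\Big)^{p/q}}\,,
\qquad \beta=n-q\,\frac{n-2p+\alpha}{p},
$$
and write $R=R_{\R^n}$. The choice of $\beta$ makes $R$ invariant under dilations. Except in Theorem \ref{T:zero} and its proof, we suppose that
\begin{equation}\label{eq:hyp}
2p-n<\alpha<np-n,\qquad\text{and}\quad q\le\frac{np}{n-2p}\ \text{ in case } n>2p.
\end{equation}
The Rellich-Sobolev constant is
$$
S_{p,q}(\alpha)=\inf_{u\in\D\setminus\{0\}}R(u),
$$
where
$$
\D=\D^{2,p}(\R^n;|x|^\alpha dx)=\big\{u\in L^p(\R^n;|x|^{\alpha-2p}dx)~|~\Delta u\in L^p(\R^n;|x|^{\alpha}dx)\big\}.
$$

Its value for $q=p$ is given in Mitidieri \cite{Mit}. For $q>p$, its positivity and conditions for the existence of extremals are discussed in \cite{CM,MS}. When $\alpha=\beta=0$, Lions \cite{Lions} showed by symmetrization that extremals have one sign. The weighted case, where symmetrization is generally unavailable, was asked about by Caldiroli and Musina \cite{CM}. The answer is the main theorem of \cite{Mu}.

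\begin{Theorem}[Musina]\label{T:sign}
Under \eqref{eq:hyp}, if $u\in\D$ attains $S_{p,q}(\alpha)$, then either $u$ or $-u$ is positive and superharmonic on $\R^n$.
\end{Theorem}

Now let $\Omega$ be a bounded $C^2$ domain with $0\in\Omega$. The Navier constant $\SN$ is the infimum of $R_\Omega$ over the nonzero elements of
$$
\D_N=\big\{u\in L^p(\Omega;|x|^{\alpha-2p}dx)~|~\Delta u\in L^p(\Omega;|x|^{\alpha}dx),\ u=0\text{ on }\partial\Omega\big\}.
$$
In the absence of weights, the next statement goes back to Van der Vorst \cite{VdV} for $p=2$, and to Gazzola, Grunau and Sweers \cite{GGS} for general $p$.

\begin{Theorem}[Musina]\label{T:Navier}
Under \eqref{eq:hyp}, every bounded $C^2$ domain $\Omega\ni0$ satisfies
$$\SN=S_{p,q}(\alpha)>0,$$
and no function in $\D_N$ attains $\SN$.
\end{Theorem}

The third theorem of \cite{Mu} says that the Navier inequality fails for all larger $\alpha$.

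\begin{Theorem}[Musina]\label{T:zero}
Let $1<p\le q<\infty$ and $\alpha\ge np-n$, and let $\Omega\ni0$ be a bounded $C^2$ domain. Then $R_\Omega$ has infimum zero on the set of nonzero $u\in C^2(\overline\Omega)$ that vanish on $\partial\Omega$ and near the origin.
\end{Theorem}

Musina proves Theorems \ref{T:sign} and \ref{T:Navier} by comparing $u$ with the solution of $-\Delta v=|\Delta u|$, and we keep that idea. Most of \cite{Mu} is spent on constructing $v$ and proving $v\ge|u|$. The weighted spaces of first and second order are identified with Sobolev spaces on a cylinder. A Rellich inequality with Navier conditions is proved, and $v$ is obtained from it as a weak limit of solutions on annuli. The comparison on $\R^n$ then comes from a maximum principle in a first order space, proved with nonlinear test functions and Hardy's inequality. Two of these steps need a separate regularization for $p<2$. We know of no other proof of the two theorems in this generality.

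We replace all these steps by two short arguments, which treat every $p>1$ alike. First, the mean value inequality turns the weighted $L^p$ bound on a subharmonic function into a pointwise bound, so the classical maximum principle applies (Lemma \ref{L:max}). Second, one application of H\"older's inequality shows that Newtonian potentials lie in $\D$. Together they show that each $u\in\D$ is the potential of $-\Delta u$ (Theorem \ref{T:linear}), and Theorem \ref{T:sign} reduces to the inequality $|a-b|<a+b$ for $a,b>0$. Lemma \ref{L:max} also yields both inequalities in Theorem \ref{T:Navier}, one directly and one by duality. No weighted inequality and no result of \cite{Mu} is assumed.

The individual devices are classical. Estimate \eqref{eq:Schur} is a diagonal case of the Stein-Weiss inequality \cite{SW}, and we prove it by Schur's test for homogeneous kernels, as in \cite[Chapter IX]{HLP}. That maximizers for a positive kernel have one sign is familiar from the study of such integral inequalities, see Lieb \cite{Lieb}. For their relation to weighted Sobolev inequalities see \cite{DT}, and \cite{DDS}, where the spaces consist of potentials by definition. Lemma \ref{L:Kato} is a version of Kato's inequality \cite{Kato}, proved with his regularization. For Theorem \ref{T:zero} we truncate the Green function. When $q=p$, the Green function of the ball serves as a counterexample in Metafune, Negro, Sobajima and Spina \cite[Section 2]{MNSS}, who also use Green function estimates for Rellich inequalities on general domains.

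Sections \ref{S:spaces} and \ref{S:linear} contain the linear facts. Each of the remaining sections proves one theorem.

\section{Notation and weighted spaces}\label{S:spaces}

Functions are real valued, $f^\pm=\max\{\pm f,0\}$ and $p'=p/(p-1)$. We write $\chi_Ef$ for the function equal to $f$ on $E$ and to zero elsewhere. For $1<r<\infty$ and $s\in\R$, let $L^r_s$ be the Lebesgue space with norm
$$
\|u\|_{r,s}=\Big(\irn\big(|x|^s|u|\big)^r\,\frac{dx}{|x|^n}\Big)^{1/r}.
$$
Put
$$
H=\frac{n+\alpha}{p}-2,\qquad H'=n-2-H.
$$
The condition on $\alpha$ in \eqref{eq:hyp} says exactly that $H,H'\in(0,n-2)$. In this notation
$$
\D=\{u\in L^p_H~|~\Delta u\in L^p_{H+2}\},\qquad R(u)=\frac{\|\Delta u\|_{p,H+2}^p}{\|u\|_{q,H}^p}\,.
$$

In the definitions of $\D$ and $\D_N$, the Laplacian is taken in the sense of distributions away from the origin. The boundary condition in $\D_N$ has its usual meaning: $\eta u\in W^{2,p}_N(\Omega):=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$ for every $\eta\in C^\infty(\R^n)$ that vanishes near $0$. Remark \ref{R:def} covers the alternative definitions by completion.

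Let $C^2_N(\overline\Omega)=\{u\in C^2(\overline\Omega)~|~u=0\text{ on }\partial\Omega\}$. We use the following unweighted textbook facts.

\begin{itemize}
\item[(a)] If $w\in L^1_{\rm loc}$ and $\Delta w\ge0$ in distributions on an open set, then $w$ has an upper semicontinuous subharmonic representative. It obeys the mean value inequality and the maximum principle \cite[Chapter 9]{LL}.

\item[(b)] Let $A\Subset A'$ be bounded open sets. If $u,\Delta u\in L^p(A')$, then $u\in W^{2,p}(A)$ and $\|u\|_{W^{2,p}(A)}\le C(\|\Delta u\|_{L^p(A')}+\|u\|_{L^p(A')})$. This is Weyl's lemma together with \cite[Theorems 9.9 and 9.11]{GT}.

\item[(c)] On a bounded $C^2$ domain $\Omega$, each $g\in W^{2,p}(\Omega)$ has the same trace as some harmonic $h\in W^{2,p}(\Omega)$ \cite[Theorem 9.15]{GT}. Moreover, $C^2_N(\overline\Omega)$ is dense in $W^{2,p}_N(\Omega)$. (Localize, flatten the boundary by a $C^2$ map, reflect oddly and mollify with a radial kernel.)
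\end{itemize}

\begin{Lemma}\label{L:max}
Let $1<r<\infty$ and $0<s<n-2$. If $w\in L^r_s$ and $\Delta w\ge0$ in distributions on $\Rz$, then $w\le0$. In particular, if $\Delta w=0$ there, then $w=0$.
\end{Lemma}

\begin{proof}
Take the subharmonic representative of $w$. For $x\ne0$, let $B$ be the ball with center $x$ and radius $|x|/2$. Since $|y|$ is comparable to $|x|$ for $y\in B$,
$$
w(x)\le\frac1{|B|}\int_Bw\,dy\le\Big(\frac1{|B|}\int_B|w|^r\,dy\Big)^{1/r}\le C\|w\|_{r,s}\,|x|^{-s}.
$$
Let $\eps>0$. The function $w-\eps(1+|x|^{2-n})$ is subharmonic on $\Rz$. It is negative for small $|x|$ because $s<n-2$, and for large $|x|$ because $s>0$. By the maximum principle on annuli it is nonpositive everywhere. Letting $\eps\to0$ gives $w\le0$. For the last assertion, apply this to $\pm w$.
\end{proof}

\section{The Poisson equation on $\R^n$}\label{S:linear}

Let $\Gamma(x)=|x|^{2-n}/\big((n-2)|\mathbb S^{n-1}|\big)$ be the fundamental solution of $-\Delta$.

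\begin{Theorem}\label{T:linear}
For $f\in L^p_{H+2}$, the potential $\Gamma*f$ is the only solution in $\D$ of $-\Delta v=f$, and
\begin{equation}\label{eq:Schur}
\|\Gamma*f\|_{p,H}\le C\|f\|_{p,H+2}.
\end{equation}
If $f\ge0$ and $f\not\equiv0$, then $\Gamma*f$ is positive and superharmonic on all of $\R^n$.
\end{Theorem}

\begin{proof}
For $0<s<n-2$ and $x\ne0$ we have
\begin{equation}\label{eq:power}
\irn\Gamma(x-y)|y|^{-s-2}\,dy=c_s|x|^{-s},\qquad 0<c_s<\infty.
\end{equation}
Indeed, the integral converges at $0$, at $x$ and at infinity, and as a function of $x$ it is radial and homogeneous of degree $-s$.

Put $g=|x|^{H+2}|f|$. H\"older's inequality for the measure $\Gamma(x-y)|y|^{-H-2}dy$, whose mass is given by \eqref{eq:power}, yields
$$
(\Gamma*|f|)(x)^p\le\big(c_H|x|^{-H}\big)^{p-1}\irn\Gamma(x-y)|y|^{-H-2}g(y)^p\,dy.
$$
Multiply by $|x|^{pH-n}$. The power of $|x|$ on the right becomes $H-n=-H'-2$. Integrating in $x$ and using \eqref{eq:power} with $s=H'$, we get
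$$
\big\|\Gamma*|f|\big\|_{p,H}^p\le c_H^{p-1}c_{H'}\irn|y|^{-H'-H-2}g(y)^p\,dy=c_H^{p-1}c_{H'}\|f\|_{p,H+2}^p .
$$
Thus $\Gamma*f$ converges absolutely almost everywhere and satisfies \eqref{eq:Schur}.

As $H<n$, H\"older's inequality gives $\Gamma*|f|\in L^p_H\subset L^1_{\rm loc}(\R^n)$. So Fubini's theorem applies, and for $\f\in C^\infty_c(\R^n)$
$$
\irn(\Gamma*f)(-\Delta\f)\,dx=\irn f\,\big(\Gamma*(-\Delta\f)\big)\,dx=\irn f\f\,dx.
$$
Hence $\Gamma*f$ belongs to $\D$ and solves the equation, even across the origin. Uniqueness follows from Lemma \ref{L:max}.

If $f\ge0$ and $f\not\equiv0$, then $\Gamma*f>0$ at every point, since $\Gamma>0$. The potential is lower semicontinuous by Fatou's lemma, and it inherits the mean value inequality from the superharmonic function $\Gamma$.
\end{proof}

We include a proof of the Rellich-Sobolev inequality itself, since it is part of Theorem \ref{T:Navier}. In Section \ref{S:sign} it serves only to ensure that the denominator of $R$ is finite.

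\begin{Corollary}\label{C:RS}
For all $u\in\D$ we have $\|u\|_{q,H}\le C\|\Delta u\|_{p,H+2}$. That is, $S_{p,q}(\alpha)>0$.
\end{Corollary}

\begin{proof}
Let $A=\{1<|x|<2\}$ and $A'=\{1/2<|x|<4\}$. Apply (b) and the Sobolev embedding $W^{2,p}(A)\subset L^q(A)$ to the functions $2^{kH}u(2^kx)$, $k\in\mathbb Z$. This gives
$$
\|\chi_{2^kA}u\|_{q,H}^p\le C\big(\|\chi_{2^kA'}\Delta u\|_{p,H+2}^p+\|\chi_{2^kA'}u\|_{p,H}^p\big),
$$
with $C$ independent of $k$. Since $q\ge p$ and each point lies in at most three of the sets $2^kA'$,
$$
\|u\|_{q,H}^p\le\sum_k\|\chi_{2^kA}u\|_{q,H}^p\le3C\big(\|\Delta u\|_{p,H+2}^p+\|u\|_{p,H}^p\big).
$$
The last term is controlled by \eqref{eq:Schur}, because $u=\Gamma*(-\Delta u)$.
\end{proof}

\section{Proof of Theorem \ref{T:sign}}\label{S:sign}

Let $u$ be an extremal and put $f=-\Delta u$. By Theorem \ref{T:linear},
$$
u=\Gamma*f^+-\Gamma*f^-,\qquad v:=\Gamma*f^++\Gamma*f^-\in\D,\qquad|\Delta v|=|\Delta u|.
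$$
Suppose that neither $f^+$ nor $f^-$ is zero. Then both potentials are positive, so $|u|<v$ almost everywhere. This gives $R(v)<R(u)$, contradicting minimality. Hence $u=\pm\,\Gamma*|f|$, where $f\not\equiv0$ because $u\not\equiv0$. The last assertion of Theorem \ref{T:linear} completes the proof. \qed

\section{Proof of Theorem \ref{T:Navier}}\label{S:Navier}

The boundary condition enters only through Kato's inequality.

\begin{Lemma}\label{L:Kato}
If $u\in\D_N$ and $0\le\f\in C^\infty_c(\Rz)$, then
\begin{equation}\label{eq:Kato}
\int_\Omega|u|\,\Delta\f\,dx\ge-\int_\Omega|\Delta u|\,\f\,dx.
\end{equation}
\end{Lemma}

\begin{proof}
After multiplying $u$ by a cutoff that vanishes near $0$ and equals $1$ near the support of $\f$, we may assume $u\in W^{2,p}_N(\Omega)$. By (c) we may then assume $u\in C^2_N(\overline\Omega)$. The function $u_\eps=(u^2+\eps^2)^{1/2}-\eps$ satisfies
$$
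\Delta u_\eps=\frac{u\,\Delta u}{(u^2+\eps^2)^{1/2}}+\frac{\eps^2|\nabla u|^2}{(u^2+\eps^2)^{3/2}}\ge-|\Delta u|.
$$
Both $u_\eps$ and $\nabla u_\eps$ vanish on $\partial\Omega$, so $\int_\Omega u_\eps\Delta\f\,dx=\int_\Omega\f\,\Delta u_\eps\,dx$ by Green's formula. Now let $\eps\to0$.
\end{proof}

We know from Corollary \ref{C:RS} that $S_{p,q}(\alpha)>0$. Take any nonzero $u\in\D_N$ and put $v=\Gamma*(\chi_\Omega|\Delta u|)\in\D$. The function $w=\chi_\Omega|u|-v$ lies in $L^p_H$, and \eqref{eq:Kato} says that $\Delta w\ge0$ on $\Rz$. Lemma \ref{L:max} gives $\chi_\Omega|u|\le v$. In particular $v\not\equiv0$, so $v$ is positive everywhere, including outside $\Omega$. Therefore $\|\chi_\Omega u\|_{q,H}<\|v\|_{q,H}<\infty$, and
$$
R_\Omega(u)>R(v)\ge S_{p,q}(\alpha).
$$
Both the equality of the constants and the absence of extremals will follow once we show that $\SN\le S_{p,q}(\alpha)$.

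Under the pairing $\irn fz\,dx$, the dual of $L^p_{H+2}$ is $L^{p'}_{H'}$. If $z\in L^{p'}_{H'}$ annihilates $\Delta\f$ for every $\f\in C^\infty_c(\Rz)$, then $\Delta z=0$ on $\Rz$, and $z=0$ by Lemma \ref{L:max}. By the Hahn-Banach theorem, these functions $\Delta\f$ are dense in $L^p_{H+2}$.

Given a nonzero $u\in\D$, we can thus choose $\f_k\in C^\infty_c(\Rz)$ with $\Delta\f_k\to\Delta u$ in $L^p_{H+2}$. By Corollary \ref{C:RS}, $\f_k\to u$ in $L^q_H$. Each $\f_k$ has a dilate supported in $\Omega$, so
$$
\SN\le R(\f_k)\to R(u).
$$
Taking the infimum over $u$ finishes the proof. \qed

\begin{Remark}\label{R:def}
In \cite{Mu} the two spaces are also introduced as the completions of $C^2_c(\Rz)$ and $C^2_N(\overline\Omega)$ under the weighted norm of $\Delta u$. Our proofs cover those definitions. The first completion is $\D$, by Theorem \ref{T:linear} and the density just proved. For the second, the bound $\chi_\Omega|u|\le\Gamma*(\chi_\Omega|\Delta u|)$ and \eqref{eq:Schur} show that Cauchy sequences in $C^2_N(\overline\Omega)\subset\D_N$ converge in $L^p(\Omega;|x|^{\alpha-2p}dx)$. So \eqref{eq:Kato} passes to their limits, and the argument above applies unchanged.
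\end{Remark}

\section{Proof of Theorem \ref{T:zero}}\label{S:zero}

The hypothesis now reads $\delta:=H-(n-2)=(\alpha+n-np)/p\ge0$. Let $G=\Gamma-h$ be the Green function of $\Omega$ with pole at $0$, where $h\in W^{2,p}(\Omega)$ is the harmonic function with trace $\Gamma$ provided by (c). As $h$ is smooth near $0$, there is a ball $B_\rho\Subset\Omega$ centered at the origin on which
$$
G\ge\tfrac12\Gamma,\qquad G+|x||\nabla G|\le C|x|^{2-n}.
$$
Choose $\eta\in C^\infty(\R^n)$ with $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$. For $0<\eps<\rho/2$ put
$$
u_\eps(x)=\eta(x/\eps)\,G(x),\qquad u_\eps\in W^{2,p}_N(\Omega).
$$
Then $\Delta u_\eps$ is supported in $\{\eps\le|x|\le2\eps\}$ and bounded by $C\eps^{-n}$. With positive constants independent of $\eps$, it follows that
$$
\int_\Omega|x|^\alpha|\Delta u_\eps|^p\,dx\le C\eps^{p\delta},\qquad
\int_\Omega|x|^{-\beta}|u_\eps|^q\,dx\ge c\int_{2\eps}^\rho t^{q\delta-1}\,dt.
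$$

To obtain functions of class $C^2$ up to the boundary, use (c) to choose $w_k\in C^2_N(\overline\Omega)$ converging to $u_\eps$ in $W^{2,p}(\Omega)$ and almost everywhere. The functions $\eta(2x/\eps)w_k$ are admissible in Theorem \ref{T:zero}, and they converge to $u_\eps$ in the same two senses. Their numerators in $R_\Omega$ converge, and Fatou's lemma applies to their denominators. So the infimum in the theorem is at most
$$
C\,\eps^{p\delta}\Big(\int_{2\eps}^\rho t^{q\delta-1}\,dt\Big)^{-p/q}.
$$
Let $\eps\to0$. If $\delta>0$, then $\eps^{p\delta}\to0$ while the integral has a positive limit. If $\delta=0$, the integral diverges. In both cases the bound tends to zero. \qed

\end{document}
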